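\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ov}{\mathscr{O}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\TUE}{\mathrm{TUE}}
\newcommand{\disteq}{\stackrel{d}{=}}
\newcommand{\distconv}{\xrightarrow[N\to\infty]{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\title{\scshape\large A short proof of the limit theorem\\ for diagonal overlaps in the spherical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubach proved that in the spherical ensemble of size $N$, conditionally on one eigenvalue, the corresponding diagonal overlap has mean $N$ and, after division by $N$, converges in distribution to the inverse of a $\ga_2$ variable. We give a one-page proof, which consists of a change of variables with a scalar Jacobian and the completion of a square. It yields the exact law: for every $N\ge2$, the overlap is independent of the eigenvalue and is the inverse of a $\beta_{2,N-1}$ variable. The same change of variables treats truncated unitary matrices at the origin. As a separate complement, we derive the product formulas that hold conditionally on the whole spectrum from Gaussian models.
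\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The two ensembles}

We call a matrix or a vector \emph{standard Gaussian} if its entries are independent, with density $\pi^{-1}e^{-|w|^2}$ on $\C$. Two random $N\times N$ matrices will be considered.
\begin{enumerate}
\item The spherical ensemble $\Sph(N)$ is the law of $AB^{-1}$, for independent standard Gaussian $N\times N$ matrices $A$ and $B$.
\item For $M\ge N$, the truncated unitary ensemble $\TUE(N,M)$ is the law of the top-left $N\times N$ block of a Haar unitary matrix of size $N+M$.
\end{enumerate}
Our main subject is the first one, treated in Section \ref{sec:sph}. Section \ref{sec:tue} adapts the arguments to the second.

\subsection{Results}

Let $G$ have distinct eigenvalues $\la_1,\dots,\la_N$, with left (row) eigenvectors $L_j$ and right (column) eigenvectors $R_j$. Its diagonal overlaps are
\begin{equation}\label{eq:overlap}
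\Ov_{j,j}=\frac{\|L_j\|^2\,\|R_j\|^2}{|L_jR_j|^2}.
\end{equation}
Their study for random matrices goes back to Chalker \& Mehlig \cite{CM}. In the complex Ginibre ensemble, the limit law was found by Bourgade \& Dubach \cite{BD} and by Fyodorov \cite{F18}, and Osman \cite{O} extended it to matrices with independent entries. The two ensembles above were treated by Dubach \cite{D}; see also Noda \cite{No} for conditional expectations in the induced spherical ensemble. All statement numbers from \cite{D} refer to its arXiv version of August 2019.

Below, $\ga_a$ has density $t^{a-1}e^{-t}/\Gamma(a)$ on $(0,\infty)$, gamma variables appearing in the same expression are independent, and $\beta_{a,b}\disteq\ga_a/(\ga_a+\ga_b)$ is a beta variable. We assume $N\ge2$, since $\Ov_{1,1}=1$ when $N=1$.

\begin{enumerate}
\item \textbf{The limit theorem in the spherical ensemble.} This is our main result. Its last assertion is Theorem 1.1 of \cite{D}.

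\begin{theorem}\label{thm:main}
In $\Sph(N)$, the variables $\la_1$ and $\Ov_{1,1}$ are independent, $\la_1$ has density $\pi^{-1}(1+|z|^2)^{-2}$, and
\begin{equation}\label{eq:law}
\Ov_{1,1}\disteq 1+\frac{\ga_{N-1}}{\ga_2}\disteq\frac1{\beta_{2,N-1}}.
\end{equation}
In particular, for every $z\in\C$, conditionally on $\{\la_1=z\}$,
\begin{equation}\label{eq:limit}
\E\,\Ov_{1,1}=N\qquad\text{and}\qquad\frac1N\,\Ov_{1,1}\distconv\frac1{\ga_2}.
\end{equation}
\end{theorem}

The proof of \eqref{eq:limit} in \cite{D} starts from the density of the Schur form. A recursion on determinants gives the laws of its corners, and then a product formula for $\Ov_{1,1}$ given the spectrum. This formula is averaged at $z=0$ using the joint eigenvalue density and Kostlan's theorem. The limit is identified by comparing moments with the Ginibre case, and it is transported to other points by rotating the sphere. The proof below needs none of these steps.

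The law \eqref{eq:law} is the one known at the origin of the Ginibre ensemble \cite{BD}. The preprint \cite{D} does not identify it for $\Sph(N)$. In hindsight, it can be extracted from the product formula by beta--gamma identities. That would replace the comparison of moments, but would keep all the other steps.

\item \textbf{Truncated unitary matrices at the origin.} The same change of variables gives the following statement, which contains Propositions 3.6 and 3.7 of \cite{D}.

\begin{proposition}\label{prop:tue}
In $\TUE(N,M)$ with $M\ge N$, conditionally on $\{\la_1=0\}$, the overlap $\Ov_{1,1}$ has the law \eqref{eq:law}, and therefore satisfies \eqref{eq:limit}.
\end{proposition}

\item \textbf{Conditioning on the whole spectrum.} The product formulas, Theorems 2.6 and 3.5 of \cite{D}, play no part in our proofs of the two results above. As they are of interest in their own right, we also give them short proofs, free of the recursion on determinants.

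\begin{theorem}\label{thm:product}
Conditionally on $\Lambda=(\la_1,\dots,\la_N)$,
\begin{equation}\label{eq:product}
\Ov_{1,1}\disteq\prod_{k=2}^N\left(1+\frac{(1\pm|\la_1|^2)(1\pm|\la_k|^2)}{|\la_1-\la_k|^2}\,\xi_k\right),
\end{equation}
with i.i.d.\ variables $\xi_k$. In $\Sph(N)$ the sign is $+$ and $\xi_k\disteq\ga_1/\ga_{N+1}$. In $\TUE(N,M)$ the sign is $-$ and $\xi_k\disteq\beta_{1,M-1}$.
\end{theorem}
\end{enumerate}

\subsection{Method, notations and conventions}

\paragraph{Method.}
An eigenvalue of $AB^{-1}$ is a point $z$ at which $X=A-zB$ is singular, and we use $(z,X)$ as coordinates in place of $A$. In these coordinates the overlap is $\|g\|^2/|g_1|^2$ for a standard Gaussian vector $g\in\C^N$, and the Jacobian is proportional to $|g_1|^2$. Weighting by the Jacobian turns the $\ga_1$ variable $|g_1|^2$ into a $\ga_2$ variable, which is \eqref{eq:law}.

Changes of variables of this kind are classical in the average-case analysis of condition numbers, following Shub \& Smale \cite{SS}. The closest precedents are due to Armentano \& Beltr\'an \cite{AB} and Beltr\'an \& Kozhasov \cite{BK}, who compute expected condition numbers of Gaussian polynomial eigenvalue problems. In particular, \cite{BK} reduces the computation to the hypersurface of singular matrices by an isometry that mixes the Gaussian matrices, as we do in \eqref{eq:square}. A related Kac--Rice formula for an eigenvalue and its right eigenvector is developed by Fyodorov \cite{F25}. The point of the present note is that this approach gives the whole law of the overlap, with no integral to evaluate.

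The only result quoted in the proof of Theorem \ref{thm:main} is the change of variables formula for maps that need not be injective, or area formula \cite[\S3.2]{Fe}. If $\Phi$ is a smooth map from a $d$-dimensional Riemannian manifold $V$ to $\mathbb R^d$, with absolute Jacobian determinant $J\Phi$, and $h\ge0$ is measurable, then
\begin{equation}\label{eq:area}
\int_{\mathbb R^d}\ \sum_{x\in\Phi^{-1}(a)}h(x)\dd a=\int_V h(x)\,J\Phi(x)\dd x .
\end{equation}

\paragraph{Notations and conventions.}
The norm $\|\cdot\|$ is Euclidean, for vectors as well as for matrices. Eigenvalues are labelled in uniformly random order, so that $\E\sum_jf(\la_j,\Ov_{j,j})=N\,\E f(\la_1,\Ov_{1,1})$. The law conditionally on $\{\la_1=z\}$ is the weak limit, as $\varepsilon\to0$, of the law conditionally on $\{|\la_1-z|<\varepsilon\}$. It agrees with any version of the conditional law that is continuous at $z$, such as the one obtained in \cite{D} by fixing $\la_1=z$ in the explicit densities.

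\section{Spherical ensemble}\label{sec:sph}

The proof of Theorem \ref{thm:main} is entirely contained in Subsections \ref{sec:cov} and \ref{sec:proof}.

\subsection{Singular matrices and eigenvalues}\label{sec:cov}

Let $\Sigma$ be the set of $N\times N$ complex matrices of rank $N-1$. For $X\in\Sigma$, let $\ell$ and $r$ be a unit row vector and a unit column vector with $\ell X=0$ and $Xr=0$. They are unique up to phases, which will not matter. The adjugate of $X$ is a nonzero multiple of $r\ell$, and the differential of $\det$ at $X$ is $H\mapsto\tr(\adj(X)H)$. Hence $\Sigma$ is a smooth complex hypersurface, with tangent space $\{H:\ell Hr=0\}$ and unit normal $\ell^*r^*$ at $X$. We write $\mathrm dX$ for its volume measure.

\begin{lemma}\label{lem:cov}
Let $B$ be a fixed invertible matrix, and let $A$ be a random matrix with density $p$ on $\C^{N\times N}$. For every measurable $f\ge0$, the matrix $G=AB^{-1}$ satisfies
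\[
N\,\E f(\la_1,\Ov_{1,1})=\int_\C\int_\Sigma p(X+zB)\,|\ell Br|^2\,f\Big(z,\frac{\|Br\|^2}{|\ell Br|^2}\Big)\dd X\dd z,
\]
where the integrand is taken to be zero if $\ell Br=0$.
\end{lemma}

\begin{proof}
Define $\Phi:\C\times\Sigma\to\C^{N\times N}$ by $\Phi(z,X)=X+zB$. For almost every $A$, the matrix $G$ has simple spectrum, and the preimages of $A$ are the $N$ pairs $(\la_j,A-\la_jB)$. At such a pair $(z,X)$ we have $G-zI=XB^{-1}$. So $\ell$ and $Br$ are the left and right eigenvectors of $G$, and the overlap \eqref{eq:overlap} equals $\|Br\|^2/|\ell Br|^2$.

The differential of $\Phi$ is $(w,H)\mapsto H+wB$. It is the identity on the tangent space of $\Sigma$, and the coordinate of $wB$ along the unit normal is $w\,\ell Br$. Its complex determinant in orthonormal bases therefore has modulus $|\ell Br|$, so that $J\Phi=|\ell Br|^2$. The lemma is now \eqref{eq:area}.
\end{proof}

\subsection{Distribution of diagonal overlaps}\label{sec:proof}

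\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:cov} conditionally on $B$, and then integrate over $B$. For $f\ge0$, Tonelli's theorem gives
\begin{equation}\label{eq:triple}
N\,\E f(\la_1,\Ov_{1,1})=\pi^{-2N^2}\int_\C\int_\Sigma\int_{\C^{N\times N}} e^{-\|X+zB\|^2-\|B\|^2}\,|\ell Br|^2f\Big(z,\frac{\|Br\|^2}{|\ell Br|^2}\Big)\dd B\dd X\dd z .
\end{equation}
Fix $z$ and $X$, put $s=1+|z|^2$, and complete the square by setting $C=(sB+\bar zX)/\sqrt s$. Then
\begin{equation}\label{eq:square}
\|X+zB\|^2+\|B\|^2=\frac{\|X\|^2}{s}+\|C\|^2,\qquad \mathrm dB=s^{-N^2}\mathrm dC,\qquad Br=\frac{Cr}{\sqrt s},
\end{equation}
where the last identity holds because $Xr=0$. If $C$ is a standard Gaussian matrix, then $g=Cr$ is a standard Gaussian vector. The innermost integral in \eqref{eq:triple} is thus
\[
\pi^{N^2}s^{-N^2-1}e^{-\|X\|^2/s}\ \E\Big[|\ell g|^2f\Big(z,\frac{\|g\|^2}{|\ell g|^2}\Big)\Big].
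\]
Whatever the unit vector $\ell$, the variables $|\ell g|^2$ and $\|g\|^2-|\ell g|^2$ are independent, with laws $\ga_1$ and $\ga_{N-1}$. Multiplying the density $e^{-t}$ of $\ga_1$ by $t$ gives the density of $\ga_2$, so the last expectation is
\[
\E\Big[\ga_1\,f\Big(z,1+\frac{\ga_{N-1}}{\ga_1}\Big)\Big]=\E f\Big(z,1+\frac{\ga_{N-1}}{\ga_2}\Big),
\]
which does not depend on $X$. Next, $\Sigma$ is a cone of real dimension $2N^2-2$, so by scaling
\[
\int_\Sigma e^{-\|X\|^2/s}\dd X=\kappa\,s^{N^2-1},\qquad\text{where }\ \kappa=\int_\Sigma e^{-\|X\|^2}\dd X .
\]
Altogether,
\[
N\,\E f(\la_1,\Ov_{1,1})=\kappa\,\pi^{1-N^2}\int_\C\E f\Big(z,1+\frac{\ga_{N-1}}{\ga_2}\Big)\frac{\mathrm dz}{\pi(1+|z|^2)^2}.
\]
Taking $f=1$ shows that $\kappa\,\pi^{1-N^2}=N$. This proves the independence, the density of $\la_1$, and \eqref{eq:law}.

By independence, \eqref{eq:law} also holds conditionally on $\{\la_1=z\}$, for every $z\in\C$. Finally, $\E\ga_{N-1}=N-1$ and $\E\ga_2^{-1}=1$, while $\ga_{N-1}/N\to1$ in probability by the law of large numbers. This gives \eqref{eq:limit}.
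\end{proof}

\subsection{Conditioning on all eigenvalues}\label{sec:sphprod}

We turn to Theorem \ref{thm:product}. As in \cite{D}, the starting point is the following result, for which we refer to Forrester \& Krishnapur \cite{FK}. The Schur form $T$, which is upper triangular with diagonal $\Lambda$, has density proportional to $\prod_{i<j}|\la_i-\la_j|^2\,p(T)$, where
\begin{equation}\label{eq:densities}
p(T)=\det(I+T^*T)^{-2N}\ \text{ for }\Sph(N),\qquad
p(T)=\det(I-T^*T)^{M-N}\mathbf 1_{T^*T<I}\ \text{ for }\TUE(N,M).
\end{equation}
The first factor disappears when we condition on $\Lambda$. We may therefore work with any random upper triangular matrix $T$ whose density is proportional to $p$.

We use the recurrence of \cite{CM,BD}. Let $v_N=(b_1,\dots,b_N)$ be the left eigenvector of $T$ for $\la_1$ with $b_1=1$, and let $v_k=(b_1,\dots,b_k)$, which depends only on the first $k$ columns of $T$. The right eigenvector is the first basis vector, so
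\begin{equation}\label{eq:telescope}
\Ov_{1,1}=\|v_N\|^2=\prod_{k=2}^N\Big(1+\frac{|b_k|^2}{\|v_{k-1}\|^2}\Big).
\end{equation}
It is enough to check that, given $\Lambda$ and the preceding columns, each factor has the law of the corresponding factor in \eqref{eq:product}. In the spherical case we do so in a Gaussian model suggested by the generalized Schur decomposition of the pair $(A,B)$; see \cite{EKS} for its use with random matrices.

\begin{proof}[Proof of Theorem \ref{thm:product} for $\Sph(N)$]
Let $Y$ and $Z$ be upper triangular, with independent entries. Those on and above the diagonal are standard Gaussian, except that $Z_{kk}>0$ and $Z_{kk}^2\disteq\ga_N$. Set $T=YZ^{-1}$. The substitution $Y=TZ$ has Jacobian $\prod_kZ_{kk}^{2k}$, so $(T,Z)$ has density proportional to
\[
e^{-\|KZ\|^2}\prod_kZ_{kk}^{2N+2k-1},
\]
where $K$ is upper triangular with positive diagonal and $K^*K=I+T^*T$. The map $Z\mapsto KZ$ has Jacobian $\prod_kK_{kk}^{2(N-k)+1}$. Integrating out $Z$ therefore leaves a constant times $\prod_kK_{kk}^{-4N}=p(T)$, as required.

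We have $\la_k=Y_{kk}/Z_{kk}$. Given $\Lambda$, the entries of $Y$ and $Z$ above the diagonal are unaffected. The $Z_{kk}^2$ remain independent, with densities proportional to $t^Ne^{-(1+|\la_k|^2)t}$, so that $(1+|\la_k|^2)Z_{kk}^2\disteq\ga_{N+1}$. The $k$-th coordinate of the equation $v_N(Y-\la_1Z)=0$ reads
\[
(\la_1-\la_k)Z_{kk}\,b_k=\sum_{i<k}b_i(Y_{ik}-\la_1Z_{ik}).
\]
Given $\Lambda$ and the preceding columns of $Y$ and $Z$, the right side is a centered complex Gaussian variable of variance $(1+|\la_1|^2)\|v_{k-1}\|^2$, independent of $Z_{kk}$. Taking squared moduli gives the $k$-th factor of \eqref{eq:product}, with $\xi_k\disteq\ga_1/\ga_{N+1}$.
\end{proof}

\section{Truncated unitary ensemble}\label{sec:tue}

\subsection{Diagonal overlaps at the origin}

For $M\ge N$, a matrix $G$ from $\TUE(N,M)$ has density proportional to $p(G)=\det(I-G^*G)^{M-N}\mathbf 1_{G^*G<I}$ on $\C^{N\times N}$; see \cite{FK}.

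\begin{proof}[Proof of Proposition \ref{prop:tue}]
Let $\varphi\ge0$ be bounded and measurable, and set
\[
m_\varphi(z)=\int_\Sigma p(X+zI)\,|\ell r|^2\,\varphi\big(|\ell r|^{-2}\big)\dd X .
\]
By Lemma \ref{lem:cov} with $B=I$, the conditional expectation of $\varphi(\Ov_{1,1})$ given $\{|\la_1|<\varepsilon\}$ is the ratio of the integrals of $m_\varphi$ and $m_1$ over the disk $|z|<\varepsilon$.

These functions are continuous at $0$ by dominated convergence. Indeed, $p$ is bounded and compactly supported, and bounded subsets of $\Sigma$ have finite volume because $\kappa<\infty$. Moreover, $p$ is continuous except at matrices of operator norm $1$. These form a null set in $\Sigma$, since the dilates of this set by factors in $(0,1)$ are disjoint and lie in a set of finite volume.

For unitary $U$, the map $X\mapsto UX$ is an isometry of $\Sigma$. It preserves $p$ and replaces $\ell r$ by $\ell U^*r$. If $U$ is Haar distributed, then $|\ell U^*r|^2\disteq\beta_{1,N-1}$. Averaging over $U$, we obtain
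\[
m_\varphi(0)=(N-1)\int_\Sigma p(X)\dd X\,\int_0^1t(1-t)^{N-2}\varphi(1/t)\dd t .
\]
Hence $m_1(0)>0$ and $m_\varphi(0)/m_1(0)=\E\,\varphi(1/\beta_{2,N-1})$, which is the claim.
\end{proof}

\subsection{Conditioning on all eigenvalues}

We keep the notation of Subsection \ref{sec:sphprod}. The idea of completing the columns of $T$ to an orthonormal family is due to \.Zyczkowski \& Sommers \cite{ZS}.

\begin{proof}[Proof of Theorem \ref{thm:product} for $\TUE(N,M)$]
Let $Y$ be upper triangular with standard Gaussian entries, as before, and let $D$ be an independent standard Gaussian $M\times N$ matrix. The Gram--Schmidt process gives
\[
\begin{pmatrix}Y\\D\end{pmatrix}=QZ,
\]
where $Q$ has orthonormal columns $q_1,\dots,q_N$ and $Z$ is upper triangular with positive diagonal. Let $T=YZ^{-1}$ be the top block of $Q$.

The matrix $P=D^*D$ has the Wishart density, proportional to $\det(P)^{M-N}e^{-\tr P}$ on positive definite matrices. Pass from $(Y,P)$ to $(T,H)$, where $H=Y^*Y+P=Z^*Z$. The Jacobian $\prod_kZ_{kk}^{2k}$ and the exponential factor $e^{-\tr H}$ depend on $H$ only, and $P=Z^*(I-T^*T)Z$. Thus $T$ has density proportional to $p$, as required.

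Let $E_k\subset\C^{N+M}$ be spanned by the first $k$ and the last $M$ basis vectors. Let $F_k$ be the orthogonal complement of $q_1,\dots,q_{k-1}$ in $E_{k-1}$, so that $\dim F_k=M$. Given the preceding columns, $q_k$ is uniform on the unit sphere of $\C e_k\oplus F_k$. Therefore
\[
q_k=\la_ke_k+\sqrt{1-|\la_k|^2}\,w_k,
\]
where $w_k$ is uniform on the unit sphere of $F_k$, and $\la_k$ is independent of $(q_1,\dots,q_{k-1},w_k)$. In particular, further conditioning on $\Lambda$ does not change this description of $w_k$.

Extend $v_{k-1}$ by zeros to a row vector $v$ of length $N+M$. The eigenvector equation says that
\[
vq_j=\la_1b_j\quad(j<k),\qquad vq_k=(\la_1-\la_k)b_k .
\]
By the first identity and Pythagoras' theorem, the projection of $v^*\in E_{k-1}$ on $F_k$ has squared norm $(1-|\la_1|^2)\|v_{k-1}\|^2$. By the second, given $\Lambda$ and the preceding columns,
\[
|\la_1-\la_k|^2\,|b_k|^2=(1-|\la_k|^2)\,|vw_k|^2\disteq(1-|\la_k|^2)(1-|\la_1|^2)\,\|v_{k-1}\|^2\,\beta_{1,M-1}.
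\]
Inserting this into \eqref{eq:telescope} gives \eqref{eq:product}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Armentano and C. Beltr\'an, \emph{The polynomial eigenvalue problem is well conditioned for random inputs}, SIAM J. Matrix Anal. Appl. 40 (2019); arXiv:1706.06025.
\bibitem{BK} C. Beltr\'an and K. Kozhasov, \emph{The real polynomial eigenvalue problem is well conditioned on the average}, Found. Comput. Math. 20 (2020); arXiv:1802.07493.
\bibitem{BD} P. Bourgade and G. Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab. Theory Related Fields 177 (2020); arXiv:1801.01219.
\bibitem{CM} J. T. Chalker and B. Mehlig, \emph{Eigenvector statistics in non-Hermitian random matrix ensembles}, Phys. Rev. Lett. 81 (1998).
\bibitem{D} G. Dubach, \emph{On eigenvector statistics in the spherical and truncated unitary ensembles}, arXiv:1908.06713 (2019); Electron. J. Probab. 26 (2021), no. 124.
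\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. 7 (1994).
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FK} P. J. Forrester and M. Krishnapur, \emph{Derivation of an eigenvalue probability density function relating to the Poincar\'e disk}, J. Phys. A 42 (2009).
\bibitem{F18} Y. V. Fyodorov, \emph{On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry}, Comm. Math. Phys. 363 (2018).
\bibitem{F25} Y. V. Fyodorov, \emph{Kac--Rice inspired approach to non-Hermitian random matrices}, arXiv:2506.21058.
\bibitem{No} K. Noda, \emph{Determinantal structure of the overlaps for induced spherical unitary ensemble}, arXiv:2312.12690.
\bibitem{O} M. Osman, \emph{Universality for diagonal eigenvector overlaps of non-Hermitian random matrices}, arXiv:2409.16144.
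\bibitem{SS} M. Shub and S. Smale, \emph{Complexity of Bezout's theorem II: volumes and probabilities}, in Computational Algebraic Geometry, Progr. Math. 109, Birkh\"auser, 1993.
\bibitem{ZS} K. \.Zyczkowski and H.-J. Sommers, \emph{Truncations of random unitary matrices}, J. Phys. A 33 (2000).
\end{thebibliography}

\end{document}
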